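\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}^{\natural}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Autq}{\mathrm{Aut}^{q}(\fm)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
\textbf{A Characterisation of the Monster from Genus Zero Constraints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove Carnahan's conjecture that the Monster is the full group of
q-compatible automorphisms of the Monster Lie algebra. More generally, we show
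that every group acting faithfully and q-compatibly on this algebra is finite.
If its order is divisible by $59$ and $71$, then it is the Monster and its
Thompson series are those of Conway and Norton.

Key Words: Moonshine, Monster Lie Algebra, Modular Groups, Replicable Functions.
\end{abstract}

\section{Introduction}

The Monster $\M$ is the automorphism group of the Moonshine Module $\V$
\cite{FLM}, whose graded dimension is the modular function $J$. Conway and
Norton \cite{CN} predicted that the graded trace of each element of $\M$ is a
hauptmodul, and Borcherds \cite{B} proved this by passing from $\V$ to the
Monster Lie algebra $\fm$. This algebra is graded by $\Z^{2}$, and its graded
automorphisms form an infinite product of general linear groups. The argument of
\cite{B} rests on one special feature of the Monster inside this very large
group: by the no-ghost theorem, its action on the root space $\fm_{a,b}$ depends
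only on the product $ab$. The replication formulae, and with them the genus zero
property, are consequences of this feature.

Carnahan \cite{C2} called the automorphisms which respect these identifications
of root spaces \emph{q-compatible}, and conjectured that they form precisely the
Monster. His motivation was Ogg's observation \cite{O1} that the primes dividing
$|\M|$ are those for which $\Gamma_{0}(p)^{+}$ has genus zero, since the
conjecture describes $\M$ as the full symmetry group of the mechanism that
produces hauptmoduls. He showed that the q-compatible group contains $\M$, acts
faithfully on five root spaces, contains no circle, and has no element of prime
order other than Ogg's primes. To our knowledge it has not been shown to be
finite. Carnahan also identified the main obstacle. Many replicable hauptmoduls
do not belong to the Monster \cite{ACMS}, and the positivity of twisted sectors,
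which rules out many of them for a vertex operator algebra, is not available for
a Lie algebra. Results on the automorphism group of $\V$ itself, such as
\cite{C3,HS}, do not apply either, since a q-compatible automorphism is not
known in advance to preserve any product on $\V$.

In the present paper we prove the conjecture in a stronger form. We allow
arbitrary isomorphisms between root spaces of equal norm, and we do not assume
that the group contains $\M$. Every such group turns out to be finite. If its
order is divisible by the two largest of Ogg's primes, then it is the Monster
with its usual action. In particular, the function $J$, the replication formulae
and the primes $59$ and $71$ together determine both $\M$ and Monstrous
Moonshine.

Our starting point is the method of Ivanov and Tuite \cite{IT} for irrational
Generalised Moonshine. For a commuting pair of Monster elements they combine two
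observations. Taking powers of an element acts on its trace function by Galois
conjugation, and a function is a hauptmodul when its fixing group identifies all
of its singular cusps. Together with orbifold constraints, these give invariance
under a diagonal matrix $\delta$ and then the full fixing group. We run this
argument backwards. Here the hauptmodul property is already known \cite{CG,C1},
so any two singular cusps \emph{must} be identified. This forces
$\delta$-invariance, and Galois conjugation then shows that irrational series
such as those of \cite{IT} cannot occur at all. Rationality in turn allows us to
apply Ogg's count of supersingular points \cite{O2}, which severely restricts
the possible commuting pairs. The final identification of the group uses the
classification of finite simple groups.

Section 2 reviews the Monster Lie algebra, the conjecture and the results on
modular functions that we need. In Section 3 we state the main theorem and prove
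that the Thompson series of q-compatible elements of finite order are rational.
We then determine the elements whose order has a prime factor $p\geq 59$. From
this we obtain in turn the finiteness of the group, its isomorphism type and its
Thompson series.

\section{The Monster Lie Algebra and q-Compatibility}

\subsection{Root spaces and graded automorphisms}

Write $J(\tau)=q^{-1}+\sum_{n\geq 1}c(n)q^{n}$ with $q=e^{2\pi i\tau}$, so that
\[
c(1)=196884,\quad c(2)=21493760,\quad c(3)=864299970,\quad c(5)=333202640600 .
\]
The complex Lie algebra $\fm=\bigoplus_{(a,b)\in\Z^{2}}\fm_{a,b}$ carries an
action of $\M$ for which $\fm_{a,b}\simeq\V_{1+ab}$ whenever $(a,b)\neq(0,0)$
\cite{B}. Its simple root spaces are $\fm_{1,-1}=\C e$ and the spaces
$\fm_{1,n}$ of dimension $c(n)$, for $n\geq 1$.

Let $\D$ be the group of automorphisms of $\fm$ which preserve every
$\fm_{a,b}$. Restriction to the simple root spaces is an isomorphism \cite{C2}
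\begin{equation}
\D\simeq\C^{*}\times\prod_{n\geq 1}GL(\fm_{1,n}). \label{diagram}
\end{equation}
We denote by $\zeta$ the character of $\D$ on $\C e$, and by $\D_{0}$ its
kernel. By a theorem of Jurisich \cite{Ju}, the subalgebra
$\bigoplus_{a,b\geq 1}\fm_{a,b}$ is the free Lie algebra on the direct sum of
the subspaces
\begin{equation}
(\mathrm{ad}\,e)^{a-1}\fm_{1,a+b-1}\simeq\fm_{1,a+b-1}\otimes\zeta^{a-1},
\qquad a,b\geq 1. \label{free}
\end{equation}
Thus for $a,b\geq 1$ the space $\fm_{a,b}$ is a rational representation of a
product of finitely many factors of (\ref{diagram}). As a $\D_{0}$-module,
\begin{equation}
\fm_{a,b}\simeq\fm_{1,a+b-1}\oplus R_{a,b}, \label{split}
\end{equation}
where $R_{a,b}$ is built functorially from the $\fm_{1,j}$ with
$1\leq j<a+b-1$. For example, $R_{2,1}=0$ and $R_{2,2}=\Lambda^{2}\fm_{1,1}$.

\subsection{Carnahan's conjecture}

The no-ghost theorem provides $\M$-equivariant isomorphisms between root spaces
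of equal norm, and in particular isomorphisms $\fm_{a,b}\rightarrow\fm_{1,ab}$
for $a,b\geq 1$. Let $\Autq$ be the group of elements of $\D$ which commute with
them. It contains $\M$, and Carnahan conjectured the following \cite{C2}.

\medskip
\noindent\textbf{Conjecture.} \textit{The group $\Autq$ is the Monster.}
\medskip

We shall not need the particular form of these isomorphisms. We call an action
of a group $G$ on $\fm$ through $\D$ \emph{q-compatible} if
\begin{equation}
\fm_{a,b}\simeq\fm_{1,ab}\quad\text{as $G$-modules, for all }a,b\geq 1,
\label{qcomp}
\end{equation}
and \emph{normalised} if it takes values in $\D_{0}$. We use the same terms for
subgroups of $\D$, and for an element when they apply to the cyclic group that
it generates. Clearly $\Autq$ is q-compatible in this sense.

\subsection{Properties of Thompson series}

The Thompson series of $x\in\D_{0}$ is
\[
T_{x}(\tau)=q^{-1}+\sum_{n\geq 1}c_{x}(n)q^{n},\qquad
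c_{x}(n)=\Tr(x|\fm_{1,n}).
\]
Modular groups are regarded as subgroups of $PSL(2,\mathbf{R})$, and $T$ denotes
the translation $\tau\rightarrow\tau+1$. The known facts on which we rely are as
follows.

(i) Define $H_{a,b}$ by
\begin{equation}
\sum_{a,b\geq 1}H_{a,b}w^{a}q^{b}
=-\log\Bigl(1-\sum_{a,b\geq 1}c_{x}(a+b-1)w^{a}q^{b}\Bigr). \label{grunsky}
\end{equation}
The twisted denominator identity \cite{B,C2} states that, for any $x\in\D_{0}$,
\begin{equation}
H_{a,b}=\sum_{k|(a,b)}\frac{1}{k}\Tr(x^{k}|\fm_{a/k,b/k}). \label{denom}
\end{equation}
If $x$ is q-compatible this becomes
\begin{equation}
H_{a,b}=\sum_{k|(a,b)}\frac{1}{k}\,c_{x^{k}}(ab/k^{2}). \label{Hrep}
\end{equation}
Equations (\ref{Hrep}) are equivalent to the replication formulae
\begin{equation}
P_{n}(T_{x}(\tau))=\sum_{ad=n}\ \sum_{0\leq b<d}
T_{x^{a}}\Bigl(\frac{a\tau+b}{d}\Bigr),\qquad n\geq 1, \label{rep}
\end{equation}
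where $P_{n}$ is the polynomial for which $P_{n}(T_{x})=q^{-n}+O(q)$.

(ii) Let $x$ be normalised and q-compatible of finite order $n$. By (\ref{rep})
and induction, $T_{x}$ determines every $T_{x^{k}}$. Since $T_{x^{k}}=J$ only
when $x^{k}=1$, \emph{the series $T_{x}$ determines $n$}. The coefficients of
$T_{x}$ are sums of $n^{\text{th}}$ roots of unity. For $k$ prime to $n$ we have,
as in \cite{IT},
\begin{equation}
T_{x^{k}}=T_{x}*k, \label{galois}
\end{equation}
where $*k$ is the Galois automorphism raising these roots of unity to the power
$k$.

(iii) A replicable series with algebraic integer coefficients, whose replicates
form a periodic sequence, is either a Laurent polynomial in $q$ or a hauptmodul
for a genus zero group containing some $\Gamma(N)$. This is Carnahan's extension
\cite{C1} of a theorem of Cummins and Gannon \cite{CG}. For $x$ as in (ii) the
first alternative is impossible, because (\ref{rep}) would then make every
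$T_{x^{k}}$ a Laurent polynomial, including $J$. Hence $T_{x}$ is a hauptmodul
for its fixing group $\Gamma_{x}$. It has a single pole, so \emph{every cusp at
which $T_{x}$ is singular lies in the $\Gamma_{x}$-orbit of $\infty$}. The
stabiliser of $\infty$ in $\Gamma_{x}$ is $\langle T\rangle$.

(iv) For a group $\Gamma$ commensurable with $PSL(2,\Z)$, let $\mu(\Gamma)$ be
its covolume, normalised so that $\mu(PSL(2,\Z))=1$. For squarefree $m$, let
$\Gamma_{0}(m)^{+}$ be $\Gamma_{0}(m)$ extended by all of its Atkin-Lehner
involutions. This group has a single cusp, of width one, and
\[
\mu(\Gamma_{0}(m)^{+})=\prod_{\ell|m}\frac{\ell+1}{2},
\]
the product being over primes. By Helling's theorem \cite{He}, every group
commensurable with $PSL(2,\Z)$ is conjugate under $GL^{+}(2,\Q)$ to a subgroup
of some $\Gamma_{0}(m)^{+}$. There are $44$ squarefree $m$ for which
$\Gamma_{0}(m)^{+}$ has genus zero \cite{Cu}. The only ones with a prime factor
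$p\geq 59$ are $m=59$ and $m=71$, and their hauptmoduls are \cite{CN}
\begin{equation}
\begin{aligned}
T_{59+}&=q^{-1}+q+q^{2}+2q^{3}+2q^{4}+\cdots,\\
T_{71+}&=q^{-1}+q+q^{2}+q^{3}+q^{4}+\cdots.
\end{aligned}
\label{5971}
\end{equation}

(v) For a prime $\ell\nmid N$, the curve $X_{0}(N)$ has smooth and geometrically
irreducible reduction modulo $\ell$. The reduction has at least
$(\ell-1)\mu(\Gamma_{0}(N))/12$ supersingular points, and all of them are
defined over $\F_{\ell^{2}}$ \cite{O2}.

\section{q-Compatible Groups}

\subsection{The main theorem and a reduction}

The rest of the paper is devoted to the following result.

\begin{thm}
\label{main} Let $G\subseteq\D$ be q-compatible. Then $G$ is finite. If $|G|$ is
divisible by $59\cdot 71$, then $G$ is normalised, $G\simeq\M$, and
$\fm_{1,n}\simeq\V_{n+1}$ as $\M$-modules for all $n\geq 1$.
\end{thm}

We first show that four root spaces control the others. This is a variant of the
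recursions in \cite{B} and of the faithfulness result in \cite{C2}. Put
\[
U=\fm_{1,1}\oplus\fm_{1,2}\oplus\fm_{1,3}\oplus\fm_{1,5}.
\]

\begin{lem}
\label{four} Suppose that two normalised q-compatible actions of a group give
isomorphic modules $\fm_{1,n}$ for $n=1,2,3,5$. Then they do so for all
$n\geq 1$. In particular, a normalised q-compatible subgroup of $\D$ acts
faithfully on $U$.
\end{lem}

\textbf{Proof.} We use induction on $n$. If $n=ab$ with $a,b\geq 2$, then
$a+b-1<n$. By (\ref{split}), the module $\fm_{1,n}\simeq\fm_{a,b}$ is therefore
determined by the $\fm_{1,j}$ with $j<n$. If $n\geq 7$ is prime, then
\[
\fm_{1,n}\oplus R_{2,n-1}\simeq\fm_{2,n-1}\simeq\fm_{4,(n-1)/2}.
\]
Since $(n+5)/2<n$, both $R_{2,n-1}$ and the right hand side are determined by
the $\fm_{1,j}$ with $j<n$. So is $\fm_{1,n}$, by the Krull-Schmidt theorem. For
the last claim, compare the action of the kernel on $U$ with the trivial action
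and use (\ref{diagram}). $\qed$

\subsection{Singular cusps and rationality}

Throughout this subsection $x$ is normalised and q-compatible of finite order
$n$, and $f=T_{x}$. For a prime $\ell\nmid N$ we choose
$\delta_{\ell}\in SL(2,\Z)$ with
\[
\delta_{\ell}\equiv\mat{\ell^{-1}}{0}{0}{\ell}\ \bmod N .
\]
These matrices play the part of the matrices $\delta_{p}$ of \cite{IT}.

\begin{thm}
\label{rational} Suppose that $\Gamma(N)\subseteq\Gamma_{x}$. Then
$T_{x^{\ell}}=T_{x}$ for every prime $\ell\nmid N$. Furthermore
$\Gamma_{0}(N)\subseteq\Gamma_{x}$, and $T_{x}$ has integer coefficients.
\end{thm}

\textbf{Proof.} Since $T\in\Gamma_{x}$, the function $f$ is invariant under
$\Gamma_{1}(N)$. Hence so are $f\circ\delta_{\ell}$, the polynomial
$P_{\ell}(f)$, and the Hecke transform
\[
f(\delta_{\ell}(\ell\tau))+\sum_{0\leq b<\ell}f\Bigl(\frac{\tau+b}{\ell}\Bigr).
\]
Subtracting the last of these from (\ref{rep}), we find that
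\[
E(\tau)=T_{x^{\ell}}(\ell\tau)-f(\delta_{\ell}(\ell\tau))
\]
is invariant under $\Gamma_{1}(N)$. It is also invariant under
$\tau\rightarrow\tau+1/\ell$.

Suppose that $E$ is not constant. Its fixing group is then discrete, and so
contains $\Gamma_{1}(N)$ with finite index. Every element of that group has a
power in $\Gamma_{1}(N)$, and therefore has an algebraic integer as its trace.
But $\mat{1}{1/\ell}{0}{1}\mat{1}{0}{N}{1}$ has trace $2+N/\ell$, which is not
an integer. Hence $E$ is constant, and
\begin{equation}
f(\delta_{\ell}\tau)=T_{x^{\ell}}(\tau)+\text{const}=q^{-1}+O(1).
\label{delta}
\end{equation}

Thus $\delta_{\ell}\infty$ is a singular cusp of $f$. By (iii) there is
$\gamma\in\Gamma_{x}$ with $\gamma\infty=\delta_{\ell}\infty$, and then
$\gamma^{-1}\delta_{\ell}\tau=a\tau+t$ with $a>0$ and $t$ real. It follows that
$f(\delta_{\ell}\tau)=f(a\tau+t)$ has leading term $e^{-2\pi it}q^{-a}$.
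Comparison with (\ref{delta}) gives $a=1$ and $t\in\Z$. Therefore
$\delta_{\ell}\in\Gamma_{x}$. As neither $f$ nor $T_{x^{\ell}}$ has a constant
term, (\ref{delta}) now gives $T_{x^{\ell}}=f$.

By Dirichlet's theorem, the primes $\ell\nmid nN$ represent all units modulo
$nN$. So the $\delta_{\ell}$ and $\Gamma_{1}(N)$ generate $\Gamma_{0}(N)$. By
(\ref{galois}), the coefficients of $f$ are fixed by every Galois automorphism.
Being algebraic integers, they lie in $\Z$. $\qed$

\medskip
We call the least $N$ with $\Gamma_{0}(N)\subseteq\Gamma_{x}$ the level of $x$.

\begin{lem}
\label{level} A prime $\ell$ which does not divide $n$ does not divide the level
$N$ of $x$.
\end{lem}

\textbf{Proof.} By (\ref{galois}) and Theorem \ref{rational} we have
$T_{x^{\ell}}=f$. Suppose that $\ell|N$. Then $\sum_{b}f((\tau+b)/\ell)$ is
invariant under $\Gamma_{0}(N)$, and by (\ref{rep}) so is $f(\ell\tau)$. This
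means that $f$ is fixed by every $\mat{A}{B}{C}{D}\in\Gamma_{0}(N/\ell)$ with
$\ell|B$.

Now take any element of $\Gamma_{0}(N/\ell)$. Multiplying on the left by $T$ if
necessary, we can arrange that $\ell\nmid A$. Multiplying on the right by a
power of $T$, we can then arrange that $\ell|B$. Hence
$\Gamma_{0}(N/\ell)\subseteq\Gamma_{x}$, contrary to the choice of $N$. $\qed$

\medskip
Since $f$ has integer coefficients, we can reduce it modulo $\ell$ and argue as
Ogg did for hyperelliptic curves \cite{O2}.

\begin{lem}
\label{volume} If a prime $\ell$ does not divide $n$, then
$\mu(\Gamma_{x})\leq 12\ell^{2}/(\ell-1)$. In particular
$\mu(\Gamma_{x})\leq 54$ unless $6|n$.
\end{lem}

\textbf{Proof.} Let $N$ be the level of $x$, so that $\ell\nmid N$. The
hauptmodul $f$ is a function on $X_{0}(N)$, defined over $\Q$, of degree
$D=\mu(\Gamma_{0}(N))/\mu(\Gamma_{x})$. Its $q$ expansion is integral with
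leading coefficient $1$. By the $q$ expansion principle, $f$ therefore has
neither a zero nor a pole along the irreducible fibre at $\ell$.

It follows that $f$ reduces to a nonconstant function over $\F_{\ell}$, of
degree at most $D$, whose poles lie at cusps. This function maps the
supersingular points into $\F_{\ell^{2}}$ and takes each value at most $D$
times. By (v),
\[
\frac{\ell-1}{12}\,\mu(\Gamma_{0}(N))\leq\ell^{2}D ,
\]
which is the stated inequality. The bound is $48$ for $\ell=2$ and $54$ for
$\ell=3$. $\qed$

\subsection{Commuting pairs for $p\geq 59$}

\begin{prop}
\label{large} Let $x$ be normalised and q-compatible of finite order $n$, and
suppose that a prime $p\geq 59$ divides $n$. Then $p=59$ or $71$, $n=p$, and
$T_{x}=T_{p+}$.
\end{prop}

\textbf{Proof.} If $n\neq p$, then some power of $x$ has order $pr$ for a prime
$r$, possibly equal to $p$. So we may assume that $n=p$ or $n=pr$. Then
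$6\nmid n$, and $\mu(\Gamma_{x})\leq 54$ by Lemma \ref{volume}.

By (iv) there are a squarefree $m$ and $\alpha\in GL^{+}(2,\Q)$ with
\[
\Delta=\alpha\Gamma_{x}\alpha^{-1}\subseteq\Gamma_{0}(m)^{+}.
\]
Since $\Gamma_{0}(m)^{+}$ has one cusp, we may take $\alpha=\mat{a}{t}{0}{1}$
with $a,t\in\Q$ and $a>0$. Let $d$ be the index of $\Delta$ in
$\Gamma_{0}(m)^{+}$. The width of the cusp $\infty$ of $\Delta$ is $a$, so $a$
is an integer and
\begin{equation}
1\leq a\leq d\leq d\,\mu(\Gamma_{0}(m)^{+})\leq 54<p. \label{index}
\end{equation}

Case (i): $p\nmid m$. We show that this cannot happen. The intersection of the
conjugates of $\Delta$ in $\Gamma_{0}(m)^{+}$ contains some $\Gamma(p^{k}L)$
with $m|L$ and $p\nmid L$. Hence $\Gamma(L)$ acts on the $d$ cosets of $\Delta$
through $SL(2,\Z/p^{k}\Z)$. This group is generated by two elementary matrices
of $p$-power order, and these act trivially on fewer than $p$ points. Therefore
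$\Gamma(L)\subseteq\Delta$.

Next, let $N$ be the level of $x$. Choose
$\gamma=\mat{A}{B}{C}{D}\in\Gamma_{0}(N)$ with $A\equiv 2\bmod p$, and with $C$
divisible by $p$ to such a high power that $t^{2}C/a$ is $p$-integral. Then
$D-A$ is a unit modulo $p$. The matrix $\alpha\gamma\alpha^{-1}$ is rational of
determinant one and lies in $\Gamma_{0}(m)^{+}$, so it is integral. Its upper
right entry is
\[
aB+t(D-A)-t^{2}C/a ,
\]
and hence $t$ is $p$-integral.

By (\ref{index}), both $\alpha$ and $\alpha^{-1}$ are now $p$-integral. Thus
$\Gamma_{x}\supseteq\alpha^{-1}\Gamma(L)\alpha$ contains some $\Gamma(N')$ with
$p\nmid N'$. Theorem \ref{rational} gives $T_{x^{p}}=T_{x}$. This contradicts
(ii), since $x^{p}$ and $x$ have different orders.

Case (ii): $p|m$. The group $\Gamma_{0}(m)^{+}$ has genus zero because $\Delta$
does. So $m=p$ is $59$ or $71$, and $\mu(\Gamma_{0}(m)^{+})$ is $30$ or $36$. By
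(\ref{index}) we have $d=a=1$, and therefore
\[
T_{x}(\tau)=\epsilon\,T_{p+}(\tau+t),\qquad\epsilon=e^{2\pi it}.
\]
From (\ref{5971}) we get $c_{x}(1)=\epsilon^{2}$ and $c_{x}(2)=\epsilon^{3}$.
These are rational, so $\epsilon=\pm 1$ and $c_{x}(1)=1$.

The order of $x^{2}$ is also $p$ or $pr$, so the same reasoning gives
$c_{x^{2}}(1)=1$. Equation (\ref{Hrep}) for $a=b=2$ now reads
\[
c_{x}(4)=c_{x}(3)+\tfrac{1}{2}\bigl(c_{x}(1)^{2}-c_{x^{2}}(1)\bigr)=c_{x}(3).
\]
On the other hand, (\ref{5971}) shows that $c_{x}(4)=\epsilon\,c_{x}(3)\neq 0$.
Hence $\epsilon=1$ and $T_{x}=T_{p+}$. This conclusion applies equally to
$x^{n/p}$, which has order $p$. By (ii) we obtain $n=p$. $\qed$

\begin{cor}
\label{pairs} Let $G$ be a finite normalised q-compatible group, and let
$p\geq 59$ be a prime dividing $|G|$. Then $p=59$ or $71$, and $p^{2}$ does not
divide $|G|$. If $g\in G$ has order $p$ and $h\in G$ commutes with $g$, then
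$h\in\langle g\rangle$.
\end{cor}

\textbf{Proof.} By Proposition \ref{large}, a subgroup of order $p^{2}$ would be
isomorphic to $\Z_{p}\times\Z_{p}$, and each of its nontrivial elements would
have trace $1$ on $\fm_{1,1}$. Its fixed subspace would have dimension
$(196884+p^{2}-1)/p^{2}$. This is not an integer, since
$196883=47\cdot 59\cdot 71$. Moreover $G$ has no element of order $pr$ with $r$
prime, so the centraliser of $g$ is a $p$-group. It therefore equals
$\langle g\rangle$. $\qed$

\subsection{Finiteness}

An element of infinite order need not have a modular Thompson series, and traces
do not detect unipotent elements. In both cases we shall construct another
element, of order $73$, which may lie outside the given group. This is the
reason for allowing arbitrary isomorphisms in (\ref{qcomp}). The passage from a
unipotent element to $SL(2,\C)$ is the familiar Jacobson-Morozov construction
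(see \cite{AK} for a general setting).

\begin{prop}
\label{finite} Every q-compatible subgroup $G$ of $\D$ is finite. The index of
$G_{0}=G\cap\D_{0}$ in $G$ divides $c(2)$.
\end{prop}

\textbf{Proof.} By (\ref{free}) and (\ref{qcomp}) we have isomorphisms of
$G$-modules
\begin{equation}
\fm_{1,2}\simeq\fm_{2,1}\simeq\fm_{1,2}\otimes\zeta. \label{twist}
\end{equation}
Taking determinants gives $\zeta^{c(2)}=1$ on $G$, which proves the claim about
the index.

Let $x\in G_{0}$, and write $x=su$ for its Jordan decomposition in the factors
of (\ref{diagram}). Each $\fm_{a,b}$ with $a,b\geq 1$ is a rational
representation, so $s$ and $u$ act on it as the semisimple and unipotent parts
of $x$. A linear isomorphism which intertwines $x$ also intertwines these parts.
Hence $s$ and $u$ are normalised and q-compatible.

Suppose that $u\neq 1$. For each $n\geq 1$ choose a rational representation of
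$SL(2,\C)$ on $\fm_{1,n}$ in which $\mat{1}{1}{0}{1}$ acts as $u$. By
(\ref{diagram}) this defines a nontrivial homomorphism
$SL(2,\C)\rightarrow\D_{0}$. A finite dimensional rational $SL(2,\C)$-module is
determined by the sizes of the Jordan blocks of $\mat{1}{1}{0}{1}$, and for $u$
these sizes agree on $\fm_{a,b}$ and $\fm_{1,ab}$. So this action of $SL(2,\C)$
is q-compatible. Its kernel lies in $\{\pm 1\}$, and its image therefore
contains an element of order $73$. This contradicts Proposition \ref{large}.
Hence $x=s$.

Suppose that $s$ has infinite order. By Lemma \ref{four}, its eigenvalues on $U$
generate an infinite subgroup $A$ of $\C^{*}$. Being finitely generated, $A$ has
a homomorphism onto the group of $73^{\text{rd}}$ roots of unity. Since $\C^{*}$
is divisible, this extends to a homomorphism of abstract groups
$\chi:\C^{*}\rightarrow\C^{*}$. Define $y\in\D_{0}$ to act as $\chi(\lambda)$ on
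the $\lambda$-eigenspace of $s$ in each $\fm_{1,n}$. The same rule then
describes $y$ on each $\fm_{a,b}$ with $a,b\geq 1$, since this space is spanned
by brackets of eigenvectors. So $y$ is q-compatible. It has order $73$ on $U$,
and hence has order $73$ by Lemma \ref{four}. This again contradicts Proposition
\ref{large}.

Thus every element of $G_{0}$ has finite order. By Theorem \ref{rational}, all
of its powers have integer trace on $U$, so its characteristic polynomial on $U$
is rational. Its eigenvalues are then roots of unity of degree at most $\dim U$.
Therefore $G_{0}$ is a subgroup of $GL(U)$ of finite exponent, and it is finite
by Burnside's theorem. $\qed$

\subsection{Identification of the group}

The next argument follows the pattern of the Gruenberg-Kegel theorem on prime
graphs \cite{W}. Compare \cite{LP}, where $\M$ is recognised from its whole
prime graph. Here we know only the vertices $p\geq 59$, but we also have the
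faithful module $U$. Facts about $\M$ are taken from \cite{ATLAS,DLP}.

\begin{prop}
\label{group} Let $G\subseteq\D$ be q-compatible of order divisible by
$59\cdot 71$. Then $G$ is normalised and $G\simeq\M$.
\end{prop}

\textbf{Proof.} Since $c(2)\equiv 1$ modulo $59$ and modulo $71$, both primes
divide $|G_{0}|$. By Corollary \ref{pairs}, the part of $|G_{0}|$ made up of
primes $p\geq 59$ is exactly $59\cdot 71$.

Let $K$ be the largest normal subgroup of $G_{0}$ of order prime to
$59\cdot 71$, and let $S=H/K$ be a minimal normal subgroup of $G_{0}/K$. One of
the two primes, say $p$, divides $|S|$. Let $P$ be a Sylow $p$-subgroup of $H$.
It is its own centraliser in $G_{0}$, so its index in its normaliser divides
$p-1$. By the Frattini argument, $|G_{0}:H|$ also divides $p-1$. Since
$59\nmid 70$ and $71\nmid 58$, both primes divide $|S|$. Each does so exactly
once, so $S$ is a nonabelian simple group.

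We now apply the classification of finite simple groups. If $S$ were
alternating, then $61$ would divide $|S|$, which is impossible.

Suppose that $S$ is of Lie type over a field with $r^{f}$ elements, where
$r\leq 71$ is prime. If $r=59$, then $S$ has a Sylow $r$-subgroup of order $r$.
Thus $S=L_{2}(59)$, whose order is not divisible by $71$. So $r\neq 59$. Write
\[
z\,|S|=r^{j}\prod_{k}\Phi_{k}(r^{f})^{n_{k}},
\]
where the $\Phi_{k}$ are cyclotomic polynomials and $z$ is the order of the
centre of the simply connected group. If a prime $\ell\geq 59$ divided $z$, then
$S$ would be linear or unitary of dimension at least $\ell$. Its diagonal
subgroup would then have order divisible by $\ell^{2}$, which is impossible.
Hence the part of $z|S|$ made up of primes $\geq 59$ is also $59\cdot 71$.

Choose $k$ with $n_{k}>0$ and $59|\Phi_{k}(r^{f})$, and put $\nu=kf$. No prime
$r\leq 71$ is congruent to $\pm 1$ modulo $59$. So the order of $r$ modulo $59$
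is $29$ or $58$, and $29|\nu$. The number $\Phi_{\nu}(r)$ divides
$\Phi_{k}(r^{f})$. By Zsigmondy's theorem it has a prime factor congruent to $1$
modulo $\nu$, and any prime factor not of this kind is the largest prime
dividing $\nu$ and occurs once \cite{R}. A factor of the first kind is congruent
to $1$ modulo $29$, so it can only be $59$, and it too occurs once. Therefore
$\nu=29$ or $58$, and $\Phi_{\nu}(r)\leq 29\cdot 59$. This is false, since
$\Phi_{\nu}(r)\geq(2^{29}+1)/3$ in both cases.

Hence $S$ is sporadic, and $S\simeq\M$ because $59$ divides $|S|$. The
centraliser of $S$ in $G_{0}/K$ is a normal subgroup of order prime to
$59\cdot 71$, so it is trivial. As $\M$ has no outer automorphisms,
$G_{0}/K\simeq\M$.

Let $g\in G_{0}$ have order $71$. By Corollary \ref{pairs} it acts on $K$
without nontrivial fixed points, so $K$ is nilpotent by Thompson's theorem
\cite{Th}. The group $G_{0}/K\simeq\M$ permutes the characters of the centre
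$Z(K)$ which occur in $U$. There are at most $\dim U<10^{12}$ of these, whereas
every proper subgroup of $\M$ has index greater than $10^{19}$. So each of these
characters is fixed. Since $U$ is faithful, $g$ centralises $Z(K)$. Therefore
$Z(K)=1$, so that $K=1$ and $G_{0}\simeq\M$.

Finally, $\M$ has trivial centre and no outer automorphisms. Hence
$G=G_{0}\times\langle y\rangle$, where $y$ and $\zeta(y)$ have the same order
$h=|G:G_{0}|$. By (\ref{twist}), the trace of $gy^{j}$ on $\fm_{1,2}$ vanishes
for $0<j<h$. The trace of $g$ on the $y$-fixed subspace of $\fm_{1,2}$ is
therefore $c_{g}(2)/h=1/h$. This must be an algebraic integer, so $h=1$. $\qed$

\subsection{Identification of the Thompson series}

Borcherds \cite{B} identified the first few graded pieces of $\V$ from the
traces of seven elements. We proceed similarly, except that the traces have to
be recovered from replication alone.

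\begin{prop}
\label{series} For any faithful normalised q-compatible action of $\M$ we have
$\fm_{1,n}\simeq\V_{n+1}$ for all $n\geq 1$.
\end{prop}

\textbf{Proof.} By Lemma \ref{four} it suffices to show that the character of
$\fm_{1,n}$ is the same for all such actions when $n=1,2,3,5$. The Monster has
exactly seven irreducible characters $\chi_{1},\ldots,\chi_{7}$ of degree at
most $c(5)$. Those of degree at most $c(3)$ are $\chi_{1},\ldots,\chi_{4}$, of
degrees
\[
1,\qquad 196883,\qquad 21296876,\qquad 842609326 .
\]
The last three degrees are divisible by $59$, so $\chi_{2},\chi_{3},\chi_{4}$
have defect zero and vanish on elements of order $59$. By Proposition
\ref{large} and (\ref{5971}), the multiplicities of $\chi_{1}$ in $\fm_{1,1}$,
$\fm_{1,2}$ and $\fm_{1,3}$ are therefore $1$, $1$ and $2$.

The remaining multiplicities follow from the dimensions. Firstly,
$\fm_{1,1}=\chi_{1}+\chi_{2}$. Secondly, $c(2)-1$ is not divisible by $196883$,
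so $\fm_{1,2}=\chi_{1}+\chi_{2}+\chi_{3}$. Thirdly, $71$ divides the degrees of
$\chi_{2}$ and $\chi_{3}$ but does not divide $c(3)-2$, so $\chi_{4}$ occurs in
$\fm_{1,3}$. The remaining dimension is $21690642$, which is not divisible by
$196883$. Hence $\fm_{1,3}=2\chi_{1}+2\chi_{2}+\chi_{3}+\chi_{4}$. These also
determine $\fm_{1,4}\simeq\fm_{1,3}\oplus\Lambda^{2}\fm_{1,1}$.

Now write $c_{n}$ for the character of $\V_{n+1}$, and $c_{n}+\varepsilon_{n}$
for that of $\fm_{1,n}$ under the given action. We have shown that
$\varepsilon_{1}=\cdots=\varepsilon_{4}=0$. For either action, (\ref{grunsky})
gives
\begin{align*}
H_{2,b}&=c_{x}(b+1)+\tfrac{1}{2}\sum_{i+j=b}c_{x}(i)c_{x}(j),\\
H_{3,b}&=c_{x}(b+2)+\sum_{i+j=b}c_{x}(i)c_{x}(j+1)
+\tfrac{1}{3}\sum_{i+j+k=b}c_{x}(i)c_{x}(j)c_{x}(k),
\end{align*}
with sums over positive indices. We compare (\ref{Hrep}) for the two actions.
From $H_{2,3}$, $H_{2,4}$, $H_{2,5}$ and $H_{3,4}$ we find
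\[
\varepsilon_{6}=0,\qquad\varepsilon_{8}=\varepsilon_{5},\qquad
\varepsilon_{10}=0,\qquad\varepsilon_{12}=0 .
\]
Then $H_{2,6}$ gives $\varepsilon_{7}=-c_{1}\varepsilon_{5}$. Finally, $H_{2,9}$
and $H_{3,6}$ give two expressions for $\varepsilon_{18}$, namely
\[
c_{1}\varepsilon_{8}+c_{2}\varepsilon_{7}+c_{4}\varepsilon_{5}
=\varepsilon_{18}=\varepsilon_{8}+2c_{2}\varepsilon_{5}.
\]
Therefore
\begin{equation}
\Theta\,\varepsilon_{5}=0,\qquad\text{where }
\Theta=c_{1}+c_{4}-c_{1}c_{2}-2c_{2}-1 . \label{theta}
\end{equation}

Table 1 lists these characters on seven classes whose Thompson series are eta
quotients up to an additive constant \cite{CN}. The symbol $a^{k}/b^{k}$ stands
for $\eta(a\tau)^{k}/\eta(b\tau)^{k}$.

\begin{center}
\begin{tabular}{|l|l|r|r|r|r|r|r|}
\hline
Class & Series & $c_{1}$ & $c_{2}$ & $c_{3}$ & $c_{4}$ & $c_{5}$ & $\Theta$\\ \hline
$24J$ & $12^{2}/24^{2}$ & $0$ & $0$ & $0$ & $0$ & $0$ & $-1$\\ \hline
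$12J$ & $6^{4}/12^{4}$ & $0$ & $0$ & $0$ & $0$ & $-4$ & $-1$\\ \hline
$8F$ & $4^{6}/8^{6}$ & $0$ & $0$ & $-6$ & $0$ & $0$ & $-1$\\ \hline
$6F$ & $3^{8}/6^{8}$ & $0$ & $-8$ & $0$ & $0$ & $28$ & $15$\\ \hline
$4D$ & $2^{12}/4^{12}$ & $-12$ & $0$ & $66$ & $0$ & $-232$ & $-13$\\ \hline
$4C$ & $1^{8}/4^{8}$ & $20$ & $0$ & $-62$ & $0$ & $216$ & $19$\\ \hline
$2B$ & $1^{24}/2^{24}$ & $276$ & $-2048$ & $11202$ & $-49152$ & $184024$ & $520467$\\ \hline
\end{tabular}

\smallskip
Table 1. Head characters of $\V$ on seven classes
\end{center}

Suppose that a linear combination of $1,c_{1},c_{1}^{2},c_{2},c_{3},c_{4},c_{5}$
vanishes on these classes. The first four rows show in turn that the
coefficients of $1$, $c_{5}$, $c_{3}$ and $c_{2}$ are zero. The next two rows
show the same for $c_{1}$ and $c_{1}^{2}$, and the last row for $c_{4}$.

These seven characters all have degree at most $c(5)$, so they form a basis of
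the span of $\chi_{1},\ldots,\chi_{7}$. The function $\varepsilon_{5}$ lies in
this span, and by (\ref{theta}) it vanishes on all seven classes. Hence
$\varepsilon_{5}=0$. $\qed$

\medskip
Propositions \ref{finite}, \ref{group} and \ref{series} together prove Theorem
\ref{main}. Since $\Autq$ is q-compatible and contains $\M$, we obtain the
conjecture.

\begin{cor}
$\Autq=\M$.
\end{cor}

For finite groups, the theorem can be stated without mentioning either the Lie
algebra or the Moonshine Module in the hypotheses.

\begin{cor}
\label{liefree} Let $G$ be a finite group of order divisible by $59\cdot 71$.
Let $W=\bigoplus_{n\geq -1}W_{n}$ be a faithful graded complex $G$-module with
graded dimension $J$, on whose subspace $W_{-1}$ the group acts trivially.
Suppose that the graded traces $T_{x}$, $x\in G$, satisfy the replication
formulae (\ref{rep}). Then $G$ is the Monster and the $T_{x}$ are the series of
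Conway and Norton.
\end{cor}

\textbf{Proof.} Identify $W_{n}$ with $\fm_{1,n}$ as vector spaces. By
(\ref{diagram}) this embeds $G$ in $\D_{0}$. Equation (\ref{denom}) holds for
every element of $\D_{0}$, and (\ref{Hrep}) holds by hypothesis. By induction on
the greatest common divisor of $a$ and $b$, they give
$\Tr(x|\fm_{a,b})=c_{x}(ab)$ for all $x\in G$. So the action is q-compatible,
and Theorem \ref{main} applies. $\qed$

\section{Conclusions}

We have proved that the Monster is the full group of q-compatible automorphisms
of the Monster Lie algebra. The constraints come from the single pole of a
hauptmodul and from Galois conjugation, and no twisted sectors are needed. The
same argument shows that the Monster is the only finite group with a faithful
replicable module of graded dimension $J$ whose order is divisible by all of
Ogg's primes, and that this module is unique.

The classification of finite simple groups enters only in Proposition
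\ref{group}, and it would be interesting to remove it. The inclusion
$\M\subseteq\Autq$ still comes from the construction of $\V$. Thus we have not
answered the separate puzzle raised in \cite{C2}, which asks for an intrinsic
reason why a symmetry of order $p$ should exist whenever $\Gamma_{0}(p)^{+}$ has
genus zero.

\begin{thebibliography}{99}

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \textit{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem{CN} J.H. Conway and S.P. Norton, Monstrous Moonshine, Bull. London
Math. Soc. \textbf{11} (1979) 308--339.

\bibitem{B} R.E. Borcherds, Monstrous moonshine and monstrous Lie superalgebras,
Invent. Math. \textbf{109} (1992) 405--444.

\bibitem{C2} S. Carnahan, Fricke Lie algebras and the genus zero property in
Moonshine, J. Phys. A \textbf{50} (2017) 404002; arXiv:1701.07846.

\bibitem{O1} A.P. Ogg, Automorphismes de courbes modulaires, S\'{e}minaire
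Delange-Pisot-Poitou \textbf{16} (1974/75), expos\'{e} 7.

\bibitem{ACMS} D. Alexander, C. Cummins, J. McKay and C. Simons, Completely
replicable functions, in \textit{Groups, Combinatorics and Geometry}, Cambridge
University Press, 1992, 87--98.

\bibitem{C3} S. Carnahan, Why do the symmetries of the monster vertex algebra
form a finite simple group?, preprint (2022).

\bibitem{HS} G. H\"{o}hn and M. Seysen, The order of the Monster finite simple
group, arXiv:2508.01037.

\bibitem{IT} R. Ivanov and M. Tuite, Some irrational Generalised Moonshine from
orbifolds, Nucl. Phys. B \textbf{635} (2002) 473--491.

\bibitem{CG} C.J. Cummins and T. Gannon, Modular equations and the genus zero
property of moonshine functions, Invent. Math. \textbf{129} (1997) 413--443.

\bibitem{C1} S. Carnahan, Generalized moonshine I: genus-zero functions, Algebra
Number Theory \textbf{4} (2010) 649--679.

\bibitem{O2} A.P. Ogg, Hyperelliptic modular curves, Bull. Soc. Math. France
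\textbf{102} (1974) 449--462.

\bibitem{Ju} E. Jurisich, Generalized Kac-Moody Lie algebras, free Lie algebras
and the structure of the Monster Lie algebra, J. Pure Appl. Algebra \textbf{126}
(1998) 233--266.

\bibitem{He} H. Helling, Bestimmung der Kommensurabilit\"{a}tsklasse der
Hilbertschen Modulgruppe, Math. Z. \textbf{92} (1966) 269--280.

\bibitem{Cu} C.J. Cummins, Congruence subgroups of groups commensurable with
$PSL(2,\Z)$ of genus 0 and 1, Experiment. Math. \textbf{13} (2004) 361--382.

\bibitem{AK} Y. Andr\'{e} and B. Kahn, Nilpotence, radicaux et structures
mono\"{\i}dales (with an appendix by P. O'Sullivan), Rend. Sem. Mat. Univ.
Padova \textbf{108} (2002) 107--291.

\bibitem{W} J.S. Williams, Prime graph components of finite groups, J. Algebra
\textbf{69} (1981) 487--513.

\bibitem{LP} M. Lee and T. Popiel, M, B and Co$_{1}$ are recognisable by their
prime graphs, J. Group Theory \textbf{26} (2023) 193--205.

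\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A.
Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DLP} H. Dietrich, M. Lee and T. Popiel, The maximal subgroups of the
Monster, Adv. Math. \textbf{469} (2025) 110214.

\bibitem{R} M. Roitman, On Zsigmondy primes, Proc. Amer. Math. Soc. \textbf{125}
(1997) 1913--1919.

\bibitem{Th} J.G. Thompson, Finite groups with fixed-point-free automorphisms of
prime order, Proc. Nat. Acad. Sci. USA \textbf{45} (1959) 578--581.

\end{thebibliography}

\end{document}
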